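\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lk}{\operatorname{lk}}

\title{Polar height functions and tight polyhedral lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An embedded manifold is tight if almost all of its height functions have as few critical points as its homology permits. The real projective $3$-space has smooth tight embeddings, but neither it nor any other lens space has a tight triangulation. We decide which lens spaces can be embedded tightly as polyhedra: $L(p,q)$, $p\geq 2$, has such an embedding, in some dimension and over some field, if and only if $p=2$. The example for $p=2$ is a $12$-vertex subcomplex of the $6$-dimensional cross polytope, and its tightness is read off from the vertex links. For $p\geq 3$ the obstruction comes from a gap in the twisted cohomology of sublevel sets. As a consequence, we determine all tight polyhedral $3$-manifolds with total Betti number at most four.
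\end{abstract}

\section{Introduction and results}

For smooth submanifolds, tightness is the case of equality in the Chern--Lashof bound for the total absolute curvature \cite{CL}. Kuiper recast it as a condition on half-spaces \cite{Kuiper}. In this form it applies to polyhedra, where the theory was developed by Banchoff and K\"uhnel \cite{Banchoff,BK,Kuehnel}.

\begin{definition}[tight polyhedral embedding \cite{Kuiper,Kuehnel}]
A \emph{polyhedral embedding} of a closed manifold is a finite geometric simplicial complex $M\subset E^N$ homeomorphic to it. It is \emph{$\F$-tight}, for a field $\F$, if $H_*(M\cap h;\F)\to H_*(M;\F)$ is injective for every closed half-space $h$.
\end{definition}

The real and the complex projective plane have smooth tight embeddings as well as polyhedral ones, the latter with $6$ and $9$ vertices \cite{Kuehnel}. One dimension above $\RP^2$, the smooth example persists. The height functions of the Veronese embedding $x\mapsto xx^T$ of $\RP^3$ are quadratic forms, and a generic one has four critical points.

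On the polyhedral side the best understood examples are the \emph{tight triangulations}, that is, the tight subcomplexes of a simplex \cite{KL,BDSS}. Bagchi, Datta and Spreer \cite{BDS} proved that a tightly triangulated $3$-manifold is a sphere or a connected sum of $S^2$-bundles over the circle. This rules out lens spaces as tight triangulations, but it does not cover other polyhedra. The following question belongs to the existence problem for tight embeddings studied in \cite{Kuiper,Kuehnel,BK}. To our knowledge it has been open for every $p\geq2$.

\begin{question}\label{q:main}
Does $\RP^3=L(2,1)$, or any other lens space $L(p,q)$, have a tight polyhedral embedding?
\end{question}

Our tightness criterion adapts an argument of Effenberger \cite{Eff}. He deduces tightness from two combinatorial properties. Having all edges makes every height function \emph{polar}, meaning that it has one local minimum and one local maximum. Having stacked vertex links excludes the middle indices, because induced subcomplexes of a stacked sphere have no middle homology. A lacunary principle then shows that the functions are perfect. In dimension three the indices $1$ and $2$ are adjacent, so this argument does not apply as it stands. Our proofs involve two gaps that resemble his. Inside a cross polytope, the links can exclude index $2$ in the lower half of a height function and index $1$ in the upper half. On a tight lens space, a non-trivial local system removes the cohomology of degree $1$ from all sublevel sets. The first gap verifies an example and the second gives an obstruction.

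The main results answer Question~\ref{q:main} completely.

\begin{theorem}\label{thm:yes}
The boundary of the $6$-dimensional cross polytope contains a subcomplex homeomorphic to $\RP^3$ that is $\F_2$-tight in $E^6$. It is a triangulation with $f$-vector $(12,60,96,48)$.
\end{theorem}

\begin{theorem}\label{thm:no}
For $p\geq3$, no polyhedral embedding of $L(p,q)$ into any $E^N$ is tight over any field.
\end{theorem}

Section~\ref{sec:morse} recalls polyhedral Morse theory and gives a tightness criterion for subcomplexes of cross polytopes. Section~\ref{sec:example} applies it to prove Theorem~\ref{thm:yes}. Section~\ref{sec:four} studies the critical values of a tight lens space and shows that for $p\geq 3$ the two middle ones meet only in codimension at least three. Section~\ref{sec:no} shows that this is impossible, which proves Theorem~\ref{thm:no}. It ends with the classification announced in the abstract.

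\section{Polar height functions on $3$-manifolds}\label{sec:morse}

Throughout, $M\subset E^N$ is a closed connected polyhedral $3$-manifold and $b_i$ denotes its $i$-th Betti number. For a complex $L$ and a vertex set $W$ we write $L[W]$ for the induced subcomplex.

\begin{definition}[critical vertices \cite{Kuehnel}]
A linear function $u$ is \emph{generic} if it separates the vertices of $M$. The \emph{lower link} $\lk^-(v)$ of a vertex $v$ is the subcomplex of $\lk(v)$ induced by the vertices below $v$. The vertex is \emph{critical of index $i$ and multiplicity $m$} if $\dim \tilde H_{i-1}(\lk^-(v);\F)=m>0$, where $\tilde H_{-1}(\emptyset;\F)=\F$. The sum of the multiplicities of index $i$ is $\mu_i(u)$.
\end{definition}

\begin{theorem}[Morse relations \cite{Kuehnel}]\label{thm:morse}
For generic $u$ one has $\mu_i(u)\geq b_i(M;\F)$. The embedding is $\F$-tight if and only if equality holds for all $i$ and all generic $u$.
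\end{theorem}

We also use the following standard facts.
\begin{enumerate}[(M1)]
\item For every linear $u$, the sublevel set $M(u,t)=M\cap\{u\leq t\}$ deformation retracts onto the subcomplex induced by its vertices.
\item For generic $u$, adding $v$ to the subcomplex induced by the lower vertices attaches a cone over $\lk^-(v)$. The relative (co)homology is the reduced (co)homology of $\lk^-(v)$, shifted by one. This remains true with coefficients in a local system of rank one, since the cone is contractible.
\item Vertex links are $2$-spheres. Hence lower links have free homology, and multiplicities do not depend on $\F$. By Alexander duality, a vertex of index $i$ for $u$ has index $3-i$ for $-u$, with the same multiplicity.
\end{enumerate}

Let $\beta^m=\operatorname{conv}\{\pm e_1,\dots,\pm e_m\}$ be the cross polytope. The pairs $\{e_i,-e_i\}$ are its \emph{diagonals}. A vertex set is \emph{diagonal-free} if it contains none of these pairs.

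\begin{theorem}\label{thm:criterion}
Let $M\subset\partial\beta^m$ be a subcomplex that contains all edges of $\beta^m$ and has $b_1(M;\F_2)\neq0$. Suppose that for every diagonal-free set $W\cup\{v\}$ with $v\notin W$,
\begin{enumerate}[(i)]
\item every component of $\lk(v)[W]$ is acyclic, and
\item if $\lk(v)[W]$ is disconnected, then it has two components and $W$ is a face of $M$.
\end{enumerate}
Then $M$ is $\F_2$-tight in $E^m$.
\end{theorem}

\begin{proof}
Let $u$ be generic. The vertices with $u<0$ form a diagonal-free set, so they are pairwise adjacent. Among them only the lowest has index $0$, and by (i) none has index $2$ or $3$. If one of them has index $1$, then by (ii) its multiplicity is one and the vertices below it span a simplex. So no vertex below it has index $1$. Thus at most one negative vertex has index $1$.

Now apply this to $-u$ and use (M3). Among the positive vertices, one has index $3$, at most one has index $2$, both with multiplicity one, and none has index $0$ or $1$. Hence $u$ is polar and $\mu_1,\mu_2\leq1$. By Poincar\'e duality all four Betti numbers over $\F_2$ are positive, so Theorem~\ref{thm:morse} applies.
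\end{proof}

\section{A tight projective space in the cross polytope}\label{sec:example}

We start from the antipodal quotient of the $24$-cell, a classical cell decomposition of $\RP^3$ into twelve octahedra. Write $\F_2^2=\{0,\delta_0,\delta_1,\delta_2\}$, with indices modulo $3$. Let $\langle\cdot,\cdot\rangle$ be the non-zero alternating form and put $\ell_c=\langle\delta_c,\cdot\rangle$, so that $\ker\ell_c=\{0,\delta_c\}$. Put $Q(0)=0$ and $Q(x)=1$ for $x\neq0$. Then $Q(x+y)=Q(x)+Q(y)+\langle x,y\rangle$.

In $\R^4$ with orthonormal basis $(e_x)_{x\in\F_2^2}$, let
\[
v_{0,x}=e_x,\qquad v_{1,y}=\tfrac12\sum_x(-1)^{\langle x,y\rangle}e_x,\qquad v_{2,z}=\tfrac12\sum_x(-1)^{\langle x,z\rangle+Q(x)}e_x .
\]
The vectors $\pm v_{a,x}$ are the vertices of the $24$-cell. Its edges join the pairs with inner product $\frac12$. We denote the image of $\pm v_{a,x}$ in $\RP^3$ by $(a,x)$ and call $a$ its \emph{class}. Each class is an orthonormal basis, and any two points of different classes are joined by exactly one edge of the quotient.

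The facets have the normals $\pm(e_x+(-1)^\tau e_{x+\delta_c})$ with $\tau\in\F_2$. Up to sign, the vertices of such a facet are $e_x$, $e_{x+\delta_c}$, the two $v_{1,y}$ with $\ell_c(y)=\tau$, and the two $v_{2,z}$ with $\ell_c(z)=\tau+1+\ell_c(x)$. So the twelve octahedra of the quotient have the vertex sets
\[
O(c,\varepsilon)=\{(a,x):\ell_c(x)=\varepsilon_a\},\qquad c\in\Z/3,\quad \varepsilon\in\F_2^3,\quad \varepsilon_0+\varepsilon_1+\varepsilon_2=1 .
\]
Opposite vertices of an octahedron are those of equal class.

\begin{definition}[the complex $M^3_{12}$]
The \emph{axis} of $O(c,\varepsilon)$ is its pair of vertices of class $c+1$ if $\varepsilon_c=0$, and its pair of class $c+2$ if $\varepsilon_c=1$. The complex $M^3_{12}$ is obtained by dividing each octahedron into four tetrahedra around its axis.
\end{definition}

Consider a pair $\{(a,x),(a,x+\delta_c)\}$ with $c\neq a$. It is the axis of exactly one octahedron: $\varepsilon_c$ is determined by $a$, we have $\varepsilon_a=\ell_c(x)$, and the third entry is determined by the sum. The six pairs $\{(a,x),(a,x+\delta_a)\}$ are never axes.

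It follows that in the subdivided $24$-cell no vertex is adjacent to its antipode or to two antipodal vertices. Hence $M^3_{12}$ is a simplicial complex triangulating $\RP^3$. Its only non-edges are the six disjoint pairs just mentioned. Identifying them with the diagonals of $\beta^6$ makes $M^3_{12}$ a subcomplex of $\partial\beta^6$ that contains all $60$ edges. It has $48$ tetrahedra and therefore $96$ triangles; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{The complex $M^3_{12}$. The vertex $(a,x)$ has the label $4a+1,\dots,4a+4$ for $x=0,\delta_0,\delta_1,\delta_2$. Each axis is joined to the four edges of its cycle. The diagonals are $\{1,2\}$, $\{3,4\}$, $\{5,7\}$, $\{6,8\}$, $\{9,12\}$, $\{10,11\}$.}\label{tab}
\medskip
\begin{tabular}{l|l||l|l||l|l}
axis&cycle&axis&cycle&axis&cycle\\\hline
5 6&1 11 2 12&10 12&5 1 7 3&1 4&9 6 12 7\\
7 8&1 9 2 10&9 11&5 2 7 4&2 3&9 5 12 8\\
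9 10&3 5 4 6&1 3&6 9 8 11&5 8&10 1 11 4\\
11 12&3 7 4 8&2 4&6 10 8 12&6 7&10 2 11 3
\end{tabular}
\end{table}

Call a diagonal-free triple \emph{empty} if it is not a triangle of $M^3_{12}$. A triple $\{(0,x),(1,y),(2,z)\}$ is empty if and only if $x+y+z=0$. If $e$ is the axis of $O(c,\varepsilon)$ and $(b,y)$ is a vertex of another class, then $e\cup\{(b,y)\}$ is empty if and only if $\ell_c(y)\neq\varepsilon_b$.

\begin{lemma}\label{lem:twograph}
Every diagonal-free set of four vertices contains either no empty triple or exactly two. A diagonal-free set without empty triples is a face.
\end{lemma}

\begin{proof}
A diagonal-free set has at most two vertices in each class, and two such vertices form an axis.

First let the set consist of the axis $e=\{(a,x),(a,x+\delta_c)\}$ of $O(c,\varepsilon)$ and of vertices $(b,z)$, $(c,y)$ from the other two classes. Put $\alpha=\ell_c(y)+\varepsilon_c$ and $\alpha'=\ell_c(z)+\varepsilon_b$. These record whether the two triples containing $e$ are empty, and $\ell_c(x+y+z)=1+\alpha+\alpha'$. If $\alpha=\alpha'$, the other two triples are both triangles. The set then has two empty triples if $\alpha=1$, and it is a tetrahedron if $\alpha=0$. If $\alpha\neq\alpha'$, then $x+y+z\in\{0,\delta_c\}$, so exactly one of the other two triples is empty. This gives two in total.

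Next let the set consist of two axes $e,e'$ with differences $\delta_c,\delta_{c'}$. If $c\neq c'$, then $\ell_c$ takes both values on $e'$, and $\ell_{c'}$ takes both values on $e$. So each axis lies in exactly one empty triple of the set. If $c=c'$, we may assume that $e$ has class $c+1$ and $e'$ has class $c+2$. Let $\eta,\eta'$ be the values of $\ell_c$ on them. The two triples containing $e$ are triangles exactly if $\eta'=\eta+1$. The two containing $e'$ are triangles exactly if $\eta=\eta'$. Again two triples are empty.

Finally, a diagonal-free set of five or more vertices contains two axes, and hence an empty triple.
\end{proof}

The next lemma takes the place of the lemma on induced subcomplexes of stacked spheres in \cite{Eff}.

\begin{lemma}\label{lem:links}
$M^3_{12}$ satisfies conditions (i) and (ii) of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
Let $L=\lk(v)[W]$. Its vertex set is $W$, and $|W|\leq5$. Apply Lemma~\ref{lem:twograph} to $v$ together with a triple from $W$. It shows that the triple contains at most two non-edges of $L$, and that it is empty exactly if it contains one non-edge. In particular, by the second part of that lemma, $L$ is the clique complex of its graph.

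An induced $4$-cycle of $L$ would contain four empty triples, which is impossible. Suppose that $L$ is a $5$-cycle. Then $W\cup\{v\}$ meets every diagonal, so it contains the axis $\{v,v'\}$ of some $O(c,\varepsilon)$. The two vertices of class $c$ in this octahedron form a diagonal, so exactly one of them, say $y$, lies in $W$. It is a neighbor of $v'$ in $L$. The other neighbor $z$ of $v'$ must be a vertex of the octahedron from the third class. But then $\{v,v',y,z\}$ is a tetrahedron and $y,z$ are adjacent in $L$, a contradiction.

So the graph of $L$ is chordal, and the components of its clique complex are contractible. This is (i). Since no three vertices are pairwise non-adjacent, a disconnected $L$ is the disjoint union of two simplices. Every triple in $W$ then contains zero or two non-edges. Hence $W$ has no empty triple and is a face. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
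Combine Lemma~\ref{lem:links} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
Triangulating the quotient of the $24$-cell is not new, and $M^3_{12}$ may well occur as an abstract complex in enumerations such as \cite{KoL}. Our claim concerns its tight position in $\beta^6$. The condition ``zero or two'' in Lemma~\ref{lem:twograph} was studied for $3$-graphs by Frankl and F\"uredi \cite{FF}. The $5$-cycle excluded above is the vertex link of their exceptional example, the $6$-vertex projective plane.
\end{remark}

\section{Critical values of a tight lens space}\label{sec:four}

From now on $M\subset E^N$ is an $\F$-tight polyhedral embedding of $L(p,q)$, $p\geq2$.

\begin{lemma}\label{lem:four}
Every generic $u$ has exactly four critical vertices $v_0,\dots,v_3$. The vertex $v_i$ has index $i$ and multiplicity one, and $u(v_0)<u(v_1)<u(v_2)<u(v_3)$. Moreover, $b_i(M;\F)=1$ for $0\leq i\leq3$.
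\end{lemma}

\begin{proof}
Over a field whose characteristic divides $p$, all four Betti numbers equal one. So $\mu_i\geq1$ by (M3), while $\mu_i=b_i(M;\F)\leq1$ by tightness. The vertices $v_0$ and $v_3$ are the lowest and the highest one. If $u(v_2)\leq u(v_1)$, then (M2) would give $H_1(M;\Z)\cong\Z$.
\end{proof}

For an arbitrary linear function $u$ and $0\leq i\leq 3$, let $\lambda_i(u)$ be the least $t$ for which $H_i(M(u,t);\F)\to H_i(M;\F)$ is onto. Clearly $|\lambda_i(u)-\lambda_i(u')|\leq\max_M|u-u'|$, and $\lambda_i(u)=u(v_i)$ for generic $u$.

The generic functions inducing a given order of the vertices form an open cone, which we call a \emph{chamber}. By continuity, $\lambda_i(u)=u(v_i)$ holds on the closure of each chamber, where $v_i$ are the critical vertices of that chamber. Hence the $\lambda_i$ are piecewise linear, and
\begin{equation}\label{eq:lambda}
\lambda_0\leq\lambda_1\leq\lambda_2\leq\lambda_3,\qquad \lambda_i(-u)=-\lambda_{3-i}(u).
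\end{equation}
For the Veronese embedding, the analogous functions are the eigenvalues of a symmetric matrix.

Fix a non-trivial complex local system $\cL$ of rank one on $M$. With these coefficients the sublevel sets have cohomology in even degrees only.

\begin{lemma}\label{lem:gap}
For all $u$ and $t$, the cohomology $H^*(M(u,t);\cL)$ is $\C$ in degree $0$ if $\lambda_0(u)\leq t<\lambda_1(u)$, it is $\C$ in degree $2$ if $\lambda_2(u)\leq t<\lambda_3(u)$, and it vanishes otherwise. In particular, $H^*(M;\cL)=0$.
\end{lemma}

\begin{proof}
Choose a chamber with $u$ in its closure. The vertices of $M(u,t)$ form an initial segment of its order, and this segment contains $v_i$ exactly if $\lambda_i(u)\leq t$. We follow the induced subcomplexes using (M1) and (M2).

After $v_0$ the subcomplex is $\Z$-acyclic, so $\cL$ is trivial on it. After $v_1$ its first homology maps onto $H_1(M;\Z)$, because all later critical vertices have index at least $2$. So $H^0$ vanishes, and then $H^1$ vanishes as well, the Euler characteristic being zero. The vertex $v_2$ now creates a class of degree $2$. This class dies at $v_3$, since $H^3(M;\cL)=0$ by Poincar\'e duality.
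\end{proof}

The next theorem is the place where $p=2$ is distinguished.

\begin{theorem}\label{thm:planar}
Suppose that $\lambda_1(u)=\lambda_2(u)=t$ and that the vertices of $M$ with $u=t$ lie in an affine plane $\Pi$. Then $p=2$.
\end{theorem}

\begin{proof}
Let $K\subset\Pi$, $A$ and $X$ be the subcomplexes induced by the vertices with $u=t$, $u<t$ and $u\leq t$, respectively. We have $\lambda_0(u)<t$, since otherwise the planar complex $K=X$ would have $H_2(K;\F)\neq0$. By symmetry, $t<\lambda_3(u)$. Thus $A$ is $\Z$-acyclic, $H_1(X;\Z)\cong\Z/p$, and $X$ has no higher integral homology.

Each simplex of $X$ is the join of a face in $K$ and a face in $A$. Projection along the join lines gives a deformation retraction $r\colon X\setminus A\to K$. For a locally closed semi-algebraic set $Y\subset\Pi$ and a local system $\psi$ on $K$, put
\[
h(Y;\psi)=H_c^*\bigl(r^{-1}(Y\cap K);r^*\psi\bigr).
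\]
If $Y'$ is closed in $Y$, there is a long exact sequence relating $h(Y\setminus Y')$, $h(Y)$ and $h(Y')$. There is also a Mayer--Vietoris sequence for closed sets. As $h(\Pi)=H^*(X,A)$, the above and Lemma~\ref{lem:gap} give
\begin{equation}\label{eq:total}
h(\Pi;\Z)=\Z/p\ \text{ in degree }2,\qquad h(\Pi;\C)=0,\qquad h(\Pi;\cL)\neq0 .
\end{equation}
The map $r$ is a product over each open simplex of $K$. So $h(Y)=0$ whenever $Y$ meets each open simplex in a set that is empty or \emph{half-open}, that is, homeomorphic to some $\R^k\times(0,1]$.

Call a line in $\Pi$ \emph{regular} if it contains no vertex of $K$. A ray or a closed half-plane is regular if its supporting line or its boundary line is. Let $H$ be a regular half-plane. The open simplices of $K$ that cross its boundary meet $H$ in half-open sets. Hence $h(H)=H^*(X_H,A)$, where $X_H$ is induced by the vertices of $A$ and those of $K\cap H$. These vertices form an initial segment for a generic function $u+\epsilon w$, with $w$ approximately defining $H$ and $\epsilon>0$ small. The segment contains $v_0$ but not $v_3$. Therefore
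\begin{equation}\label{eq:half}
h(H;\Z)\ \text{ is $0$, or $\Z$ in degree $1$, or $\Z/p$ in degree $2$.}
\end{equation}
Call a point of $\Pi\setminus K$ \emph{general} if it lies on no line through two vertices of $K$.

\medskip\noindent
\emph{Step 1: there is a general point $o$ such that $h(\rho;\C)\neq0$ for every regular ray $\rho$ starting at $o$.}

Suppose not. For a general point $o$ and $z\in\C^*$, let $\psi_{o,z}$ be the local system on $\Pi\setminus\{o\}$ with holonomy $z$. Choose a ray $\rho$ from $o$ with $h(\rho;\C)=0$. The set $K\cap\rho$ is a disjoint union of points and intervals. So $h(\rho;\psi)=0$ for every complex local system $\psi$ of rank one on $K$. Since $\psi_{o,z}$ is trivial on $\Pi\setminus\rho$, we obtain
\[
h(\Pi;\psi\otimes\psi_{o,z})\cong h(\Pi\setminus\rho;\psi\otimes\psi_{o,z})\cong h(\Pi\setminus\rho;\psi)\cong h(\Pi;\psi).
\]
By Alexander duality, $\cL|_K$ is a tensor product of systems $\psi_{o,z}$, with one general point in each bounded component of $\Pi\setminus K$. Hence $h(\Pi;\cL)\cong h(\Pi;\C)$, contradicting \eqref{eq:total}.

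\medskip\noindent
\emph{Step 2: every regular half-plane whose boundary passes through $o$ has $h=\Z$, in degree $1$.}

Let the boundary consist of the rays $\rho_1,\rho_2$ from $o$, and let $H_1,H_2$ be the two half-planes. Since $h(\Pi;\C)=0$ and $o\notin K$, the Mayer--Vietoris sequence gives
\[
h(H_1;\C)\oplus h(H_2;\C)\cong h(\rho_1;\C)\oplus h(\rho_2;\C).
\]
The right side has dimension at least two by Step 1. The claim follows from \eqref{eq:half}.

\medskip\noindent
\emph{Step 3: the restrictions $h(H_i;\Z)\to h(\rho_j;\Z)$ are isomorphisms.}

We must show $h(H_i\setminus\rho_j;\Z)=0$. Sweep $H_i$ by rays from $o$, starting at $\rho_j$. This cuts $H_i\setminus\rho_j$ into finitely many sets $T\setminus\rho$, where $T$ is a convex sector between consecutive regular rays $\rho,\rho'$ that contains at most one vertex of $K$. It suffices to show $h(T\setminus\rho;\Z)=0$.

An open simplex that meets $\rho'$ meets $T\setminus\rho$ in a half-open set, so it may be discarded. Any other simplex meeting $T\setminus\rho$ has its last vertex, in the order of the sweep, inside $T$. If $T$ contains no vertex, we are done.

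Otherwise let $x$ be the vertex in $T$. Let $w$ be a linear function that is constant on the line through $o$ and $x$ and increases at $x$ in the direction of the sweep. Perturb it slightly so that it is generic. The remaining simplices are those of $K$ whose highest vertex for $w$ is $x$. The ray $\rho$ separates $x$ from all their other vertices. Rescaling from $x$ therefore identifies $h(T\setminus\rho;\Z)$ with $\tilde H^{*-1}(\lk^-(x);\Z)$, the lower link being taken for $u+\epsilon w$. By Lemma~\ref{lem:four} this group is $0$ or $\Z$.

Now rotate a half-plane about $o$ so that $x$ enters it. As $o$ is general, no other vertex enters or leaves at that moment. By (M2), the Euler characteristic of $h$ changes by that of the group just found. By Step 2 it does not change. So the group is zero.

\medskip
By Steps 2 and 3, the Mayer--Vietoris sequence presents $h^2(\Pi;\Z)\cong\Z/p$ as the cokernel of a $2\times2$ matrix with entries $\pm1$. Such a matrix has determinant $0$ or $\pm2$. Thus $p=2$.
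\end{proof}

Cutting along acyclic rays in Step 1 is a homological version of Gabai's decomposition of sutured manifolds along product discs \cite{Gabai}.

\begin{corollary}\label{cor:codim}
If $p\geq3$, the set of linear functions with $\lambda_1(u)=\lambda_2(u)$ is contained in a finite union of linear subspaces of codimension three.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:planar}, such a function is constant on four affinely independent vertices of $M$.
\end{proof}

\section{Lens spaces with $p\geq3$}\label{sec:no}

We now show that the two middle critical values cannot avoid each other as well as Corollary~\ref{cor:codim} demands. The statement is akin to the crossing theorems for eigenvalues of symmetric matrices \cite{FRS}. The proof borrows the idea of Radon inversion for constructible sheaves and functions \cite{Brylinski,Schapira}. We compute directly the one instance that we need.

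We use the following facts from \cite[Chapters II, III, VIII]{KS} on $\R$-constructible complexes of complex vector spaces on a real analytic manifold $P$. Direct images under proper semi-algebraic maps preserve constructibility and satisfy base change. If $\mathbb{D}$ denotes the Verdier dual, then
\begin{equation}\label{eq:verdier}
\operatorname{Ext}^k(\mathcal{F},\mathcal{G})\cong H_c^{-k}(P;\mathcal{F}\otimes\mathbb{D}\mathcal{G})^* .
\end{equation}
The stalk of $\mathbb{D}\mathcal{G}$ at a point, in degree $-j$, is dual to the inverse limit of $H^j_c(U;\mathcal{G})$ over the neighborhoods $U$ of that point.

Assume that $p\geq3$. Let $S$ be the unit sphere in the space of linear functions on $E^N$ and let $P=S\times\R$, a manifold of dimension $N$. Consider the proper projection
\[
\pi\colon\{(u,t,y)\in P\times M: u(y)\leq t\}\longrightarrow P ,
\]
and let $\cR$ be the derived direct image under $\pi$ of the pullback of $\cL$. Its stalk at $(u,t)$ is $H^*(M(u,t);\cL)$. By Lemma~\ref{lem:gap} it has only two cohomology sheaves, $\cH^0$ and $\cH^2$. Their stalks are one-dimensional on
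\[
\Omega_0=\{\lambda_0(u)\leq t<\lambda_1(u)\}\quad\text{and}\quad\Omega_2=\{\lambda_2(u)\leq t<\lambda_3(u)\},
\]
respectively, and zero elsewhere.

\begin{lemma}\label{lem:split}
$\cR\cong\cH^0\oplus\cH^2[-2]$.
\end{lemma}

\begin{proof}
First, $\cH^0$ is locally constant on $\Omega_0$. Indeed, let $(u,t)\in\Omega_0$ and $t<t'<\lambda_1(u)$. A non-zero parallel section of $\cL$ over $M(u,t')$ generates the stalks at all nearby points of $\Omega_0$.

The obstruction to the splitting lies in $\operatorname{Ext}^3(\cH^2,\cH^0)$. By \eqref{eq:lambda}, the complex $\cH^2\otimes\mathbb{D}\cH^0$ is supported on
\[
\Sigma=\{(u,t)\in P:\lambda_1(u)=\lambda_2(u)=t\},
\]
and $\dim\Sigma\leq N-4$ by Corollary~\ref{cor:codim}.

Let $(u,t)\in\Sigma$. Take neighborhoods $V\times J$, where $J$ is a short open interval around $t$ and $V$ is an open ball around $u$ that is very small compared with $J$. If $\lambda_0(u)<t$, then $\Omega_0\cap(V\times J)$ is an open $N$-ball, so $H_c^*(V\times J;\cH^0)$ is concentrated in degree $N$. If $\lambda_0(u)=t$, then each fiber of $\Omega_0\cap(V\times J)\to V$ is empty or a half-open interval, so $H_c^*(V\times J;\cH^0)=0$.

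Thus $\cH^2\otimes\mathbb{D}\cH^0\cong\mathcal{G}[N]$ for a sheaf $\mathcal{G}$ on $\Sigma$. By \eqref{eq:verdier}, the obstruction group is dual to $H^{N-3}(\Sigma;\mathcal{G})$. This group vanishes because $\dim\Sigma\leq N-4$.
\end{proof}

Write $e$ for the Euler characteristic with compact supports of a semi-algebraic set. It is additive and multiplicative, and integration with respect to it satisfies Fubini's theorem \cite{Schapira}. For $x\in E^N$ and $j\in\{0,2\}$ define the constructible function
\[
a_j(x)=e\bigl(\{u\in S:(u,u(x))\in\Omega_j\}\bigr).
\]

\begin{lemma}\label{lem:inversion}
If $x\notin M$, then $a_0(x)=0$. If $x\in M$, then $a_0(x)+a_2(x)=\pm1$.
\end{lemma}

\begin{proof}
Let $\gamma\colon S\to P$ be the map $u\mapsto(u,u(x))$. By base change, $H^*(S;\gamma^*\cR)$ is the cohomology of
\[
\{(u,y)\in S\times M:u(y-x)\leq0\}
\]
with coefficients pulled back from $\cL$. Project this set to $M$. The fiber over $y\neq x$ is a closed hemisphere, and the fiber over $y=x$ is $S$. Since $H^*(M;\cL)=0$, the cohomology vanishes for $x\notin M$ and is one-dimensional for $x\in M$.

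By Lemma~\ref{lem:split} it is the direct sum of $H^*(S;\gamma^*\cH^0)$ and $H^{*-2}(S;\gamma^*\cH^2)$. These summands have the Euler characteristics $a_0(x)$ and $a_2(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Choose a point $x$ in the interior of a tetrahedron of $M$ near which $a_0|_M$ is constant. Let $B$ be the open ball in $E^N$ with center $x$ and small radius $\epsilon$. By Lemma~\ref{lem:inversion}, the function $a_0|_B$ is supported on the open $3$-ball $B\cap M$. Hence
\begin{equation}\label{eq:first}
\int_B a_0\,de=-a_0(x).
\end{equation}

We compute this integral again by Fubini's theorem. Put $g_i(u)=\lambda_i(u)-u(x)$. For fixed $u\in S$, the set $\{y\in B:(u,u(y))\in\Omega_0\}$ is the product of an open $(N-1)$-ball and the interval $[g_0(u),g_1(u))\cap(-\epsilon,\epsilon)$. This interval is open and non-empty if $g_0(u)\leq-\epsilon<g_1(u)$. Otherwise it is empty or half-open. Therefore
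\[
\int_B a_0\,de=(-1)^N\bigl(e\{g_1>-\epsilon\}-e\{g_0>-\epsilon\}\bigr).
\]
For small $\epsilon$, the set $\{g_i>-\epsilon\}$ is an open subset of the $(N-1)$-sphere $S$ with the homotopy type of the compact set $\{g_i\geq0\}$. By Poincar\'e duality, $e\{g_i>-\epsilon\}=(-1)^{N-1}e\{g_i\geq0\}$. So the integral equals $-e\{g_0<0\leq g_1\}$.

By \eqref{eq:lambda}, the map $u\mapsto-u$ carries $\{g_0<0\leq g_1\}$ to $\{g_2\leq0<g_3\}$. The latter set has Euler characteristic $a_2(x)$. Comparing with \eqref{eq:first}, we get $a_0(x)=a_2(x)$. But their sum is odd by Lemma~\ref{lem:inversion}, a contradiction.
\end{proof}

Together, the two theorems classify the tight polyhedral $3$-manifolds with the smallest homology.

\begin{corollary}
A closed connected $3$-manifold has an $\F$-tight polyhedral embedding, for some field $\F$ with $\sum_i b_i(M;\F)\leq4$, if and only if it is $S^3$, $\RP^3$, or one of the two $S^2$-bundles over $S^1$.
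\end{corollary}

\begin{proof}
For such an embedding, a generic height function has $\mu_0=\mu_3=1$ and $\mu_1=\mu_2\leq1$. If $\mu_1=1$ and the indices $1$ and $2$ occur at the same vertex, then a regular neighborhood of its lower link in the link is the disjoint union of a disc and an annulus. Passing this vertex attaches a $1$-handle and a $2$-handle. At every other vertex such a neighborhood is empty, a disc, two discs, an annulus, or the whole sphere, and passing the vertex attaches at most one handle. So $M$ has Heegaard genus at most one. It is therefore a sphere, a lens space or an $S^2$-bundle over $S^1$, and Theorem~\ref{thm:no} excludes $p\geq3$.

Conversely, take the boundary of a $4$-simplex, the complex $M^3_{12}$, the product of the boundaries of a triangle and a tetrahedron, and Walkup's $9$-vertex triangulation of the twisted bundle. For the tightness of the last two see \cite{Kuehnel,Eff}.
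\end{proof}

Our results concern polyhedral embeddings in dimension three only. The space $\RP^3$ is both a projective space and the unit tangent bundle of $S^2$, so Theorem~\ref{thm:yes} suggests two further problems, which we do not resolve.

\begin{question}
Does $\RP^n$ have a tight polyhedral embedding for some $n\geq4$? Is the unit tangent bundle of $S^{n-1}$ a tight subcomplex of $\beta^{2n}$ for every $n\geq3$?
\end{question}

\end{document}
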